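\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\setlist[enumerate,1]{label=\textnormal{(\arabic*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\lam}{\mathrel{\lambda_H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Sub}{\mathcal{S}}

\title{Coherency of inverse monoids and subset expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterise the coherent inverse monoids. An inverse monoid is coherent exactly when each of its finitely generated inverse submonoids satisfies three finite generation conditions, concerning local submonoids, two-sided ideals and two-sided congruences. Equivalently, certain distances are uniformly bounded in its representations by partial bijections. An inverse monoid that embeds in any left or right coherent monoid is itself coherent, and the coherent inverse monoids are closed under morphic images and directed unions. The free objects of a variety of inverse monoids are all coherent if and only if every finitely generated member of the variety has finitely many idempotents. The tiling monoid of a recurrent infinite word is coherent if and only if the word is uniformly recurrent.

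The method applies more generally to left restriction monoids. We use it to determine all monoids $M$ whose subset expansion $\Sub(M)$ is left coherent, and to show that a left coherent monoid may contain a subset expansion that is neither left nor right coherent. Both results answer questions of Gould and Johnson.
\end{abstract}
\maketitle

\section{Introduction}
A monoid $S$ is \emph{left coherent} if finite presentability of left $S$-acts passes to finitely generated subacts, and \emph{coherent} if the dual condition holds as well. Left coherency is equivalent to the existence of a model companion for the theory of left $S$-acts \cite{Wh76,Go87}. It has mostly been decided one family at a time. Groups, Clifford monoids and free commutative monoids are coherent \cite{G}. So are free monoids \cite{GHR}, Brandt monoids over groups, inverse monoids whose one-sided ideals are finitely generated \cite{DGHRZ20}, and the free inverse monoid of rank one \cite{GJ25}. Free inverse monoids of higher rank are not \cite{GH}, nor are infinite symmetric inverse monoids \cite{BGR23}.

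Inverse monoids are prominent on both sides of this list. For them there is a general sufficient condition, which is known not to be necessary \cite[Section 3]{DGHRZ20}, and there are necessary conditions in the form of the forbidden configurations of \cite{BGR23,GJ25}. Our main result, Theorem~\ref{thm:main}, gives a condition that is both necessary and sufficient. It has an algebraic form, which involves neither acts nor one-sided congruences, and a geometric form, which is often easy to check. The theorem also settles the problem of forbidden configurations among inverse monoids: those that cannot occur inside a left or right coherent monoid are precisely those that are not coherent. We deduce that coherency of inverse monoids passes to inverse submonoids and to quotients. For monoids in general it passes neither to submonoids nor to quotients \cite{DGHRZ20,GHR}. We then extend the result of \cite{GH} on free inverse monoids to a classification of the varieties of inverse monoids whose free objects are all coherent.

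Our starting point is the paper \cite{GJ} of Gould and Johnson on the subset expansion $\Sub(M)=\mathcal{P}(M)\rtimes M$ of a monoid $M$. In \cite[Question 8.6]{GJ25} they ask when $\Sub(M)$ is left or right coherent, and when it is weakly so. Their paper \cite{GJ} treats the weak properties, and in particular characterises weak left coherency. We characterise left coherency for every $M$; the right-handed problem is not solved here. They also ask in \cite[Section 8]{GJ25} whether a left or right coherent monoid can contain a non-coherent $\Sub(M)$. We show that it can, although not when $M$ is a group.

The main tool is to localise a presentation of an act at each filter of a semilattice of idempotents. This replaces a congruence by the relation of connectedness in a family of graphs. For inverse monoids the underlying sets of germs are the fibres of Paterson's universal groupoid \cite{Pa99}, and principal filters give the Sch\"utzenberger graphs used by Stephen \cite{St90}. The examples of \cite{GH,BGR23,GJ25} exploit two distant conjugates of an idempotent, and this is the phenomenon that our geometric conditions measure.

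Section~2 contains the background. In Section~3 we give a criterion for finite presentability of subacts over a left restriction monoid. Section~4 treats inverse monoids: we consider embeddings (Subsection~\ref{sub:embed}), prove the characterisation (Subsection~\ref{sub:char}), and apply it to varieties (Subsection~\ref{sub:var}) and to infinite words (Subsection~\ref{sub:words}). Section~5 concerns subset expansions and ends with two questions.

\section{Preliminaries}
For standard facts on inverse semigroups we refer to \cite{H}. Acts are left acts unless stated otherwise, and the empty subact counts as finitely generated. Graphs are undirected, loops are ignored, and paths may repeat vertices.

\subsection{Acts and coherency}
Let $S$ be a monoid. We write $F(I)=\{sx:s\in S,\ x\in I\}$ for the free $S$-act on a set $I$, and $\lambda_H$ for the congruence on $F(I)$ generated by a set $H$ of pairs. Thus $p\lam q$ exactly when there is an \emph{$H$-sequence}
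\[
p=t_1c_1,\quad t_1d_1=t_2c_2,\quad\ldots,\quad t_md_m=q,
\]
with $m\geq0$, $t_i\in S$ and $(c_i,d_i)\in H\cup H^{-1}$. For finite $I$, the act $F(I)/\nu$ is finitely presented if and only if $\nu$ is finitely generated, and then every generating set of $\nu$ contains a finite one.

\begin{theorem}\cite[Corollary 3.4]{G}\label{thm:gould}
A monoid $S$ is left coherent if and only if, for every finitely generated left congruence $\rho$ and all $\alpha,\beta\in S/\rho$, the subact $S\alpha\cap S\beta$ and the left congruence $\{(u,v):u\alpha=v\alpha\}$ are finitely generated.
\end{theorem}

\begin{corollary}\label{cor:two}
If $S\alpha\cup S\beta$ is finitely presented for all $\rho,\alpha,\beta$ as above, then $S$ is left coherent.
\end{corollary}
\begin{proof}
The case $\alpha=\beta$ gives the condition on left congruences. Let $K$ be a finite symmetric set of defining relations for $S\alpha\cup S\beta$ on generators $y,z$ representing $\alpha,\beta$. A $K$-sequence from $Sy$ to $Sz$ must use a pair of the form $(cy,dz)$. The corresponding elements $c\alpha$ therefore generate $S\alpha\cap S\beta$.
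\end{proof}

A monoid is \emph{weakly left coherent} if its finitely generated left ideals are finitely presented. Such a monoid is \emph{left ideal Howson}, meaning that every $Sa\cap Sb$ is finitely generated \cite{G}. A monoid satisfies \emph{condition} (L) if all the subacts
\[
\LL(a,b)=\{(u,v):ua=vb\}
\]
of $S\times S$ are finitely generated.

\subsection{Left restriction and inverse monoids}
A \emph{left restriction monoid} is a monoid $S$ with a distinguished semilattice of idempotents $E$ containing $1$, and a map $a\mapsto a^+$ from $S$ to $E$ fixing each element of $E$, such that
\[
a^+a=a,\qquad (ea)^+=ea^+,\qquad (ab)^+=(ab^+)^+\leq a^+,\qquad ae=(ae)^+a
\]
for all $a,b\in S$ and $e\in E$. It is \emph{left ample} if $ua=va$ implies $ua^+=va^+$. Right cancellative monoids are left ample with $E=\{1\}$. Inverse monoids are left ample with $a^+=aa^{-1}$, and are left ideal Howson because $Sa\cap Sb=Sa^{-1}ab^{-1}b$. Since inversion is an anti-automorphism, left and right coherency agree for inverse monoids.

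Recall that an act is \emph{flat} if tensoring with it preserves embeddings.

\begin{theorem}\cite{BM83}\label{thm:flat}
Over an inverse monoid, all left acts and all right acts are flat.
\end{theorem}

\section{Acts over left restriction monoids}
In this section $S$ is a left restriction monoid with distinguished semilattice $E$.

\begin{definition}(Filters and germs)
A \emph{filter} is a subset $\xi$ of $E$ containing $1$, such that $ef\in\xi$ if and only if $e,f\in\xi$. Elements $s,t$ with $s^+,t^+\in\xi$ have the same \emph{germ} at $\xi$ if $es=et$ for some $e\in\xi$. We write $[s]$ for the germ of $s$ and $\Omega_\xi$ for the set of germs. If $s^+\notin\xi$ we put $[s]=*$, a new symbol.
\end{definition}

We have $[es]=[s]$ for all $e\in\xi$ and $s\in S$. It follows that $[s]\cdot a=[sa]$ and $*\cdot a=*$ define a right action of $S$ on $\Omega_\xi\cup\{*\}$. We regard this as an action on $\Omega_\xi$ by partial maps, with $*$ meaning `undefined'. The identity $se=(se)^+s$ shows that the elements of $E$ act as partial identities.

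For $p=sx\in F(I)$ put $p^+=s^+$ and $[p]=[s]x$, where $*x=*$.

\begin{definition}(The graphs of a presentation)
For $H\subseteq F(I)\times F(I)$, the graph $\Gamma_\xi(H)$ has vertices $*$ and $vx$, where $v\in\Omega_\xi$ and $x\in I$. It has an edge between $[tc]$ and $[td]$ for each $(c,d)\in H$ and $t\in S$.
\end{definition}

\begin{lemma}\label{lem:local}
Let $p,q\in F(I)$.
\begin{enumerate}
\item If a path in $\Gamma_\xi(H)$ joins $[p]$ to $[q]$ and avoids $*$, then $ep\lam eq$ for some $e\in\xi$.
\item If $[p]$ is connected to $*$ in $\Gamma_\xi(H)$, then $ep\lam gp$ for some $e\in\xi$ and $g\in E\setminus\xi$.
\item We have $p\lam q$ if and only if $[p]$ and $[q]$ are connected in $\Gamma_\xi(H)$ for every filter $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The path gives equalities $[p]=[t_1c_1]$, $[t_1d_1]=[t_2c_2],\ldots,[t_md_m]=[q]$ between vertices other than $*$. A single $e\in\xi$ witnesses all of them, and multiplying by $e$ gives an $H$-sequence.

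(2) If $[p]=*$, take $e=1$ and $g=p^+$. Otherwise follow a path until it first reaches $*$. As in (1), we obtain $e\in\xi$ and $r=et_md_m$ with $ep\lam r$ and $r^+\notin\xi$. Put $g=r^+$, so that $g\leq e$. Then $gp=gep\lam gr=r\lam ep$.

(3) An $H$-sequence maps to a path in each $\Gamma_\xi(H)$. For the converse, consider the filter $\xi=\{e\in E:ep\lam p\}$. By (2), $[p]$ is not connected to $*$ in $\Gamma_\xi(H)$. So (1) gives $e\in E$ with $p\lam ep\lam eq$. Symmetrically, $q\lam fp$ for some $f\in E$. Hence
\[
p\lam eq\lam efp=fep\lam fp\lam q.\qedhere
\]
\end{proof}

Now let $I$ and $H$ be finite and let $J\subseteq I$. Write $Y(H,J)$ for the subact of $F(I)/\lambda_H$ generated by $J$. By adding generators to a presentation, we can put any finitely generated subact of a finitely presented act into this form. We have $Y(H,J)\cong F(J)/\nu$, where $\nu$ is the restriction of $\lambda_H$ to $F(J)$. We call $*$ and the vertices $vx$ with $x\in J$ the \emph{terminals} of $\Gamma_\xi(H)$.

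\begin{lemma}\label{lem:generate}
A subset $K$ of $\nu$ generates $\nu$ if and only if, for every $\xi$, terminals that are connected in $\Gamma_\xi(H)$ are connected in $\Gamma_\xi(K)$.
\end{lemma}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:local}(3), applied to $H$ and then to $K$. Suppose that $K$ generates $\nu$, and let $p,q\in F(J)$. If $[p]$ and $[q]$ are joined in $\Gamma_\xi(H)$ by a path avoiding $*$, then $(ep,eq)\in\nu$ for some $e\in\xi$. Thus $[p]=[ep]$ and $[q]=[eq]$ are connected in $\Gamma_\xi(K)$. If $[p]$ is connected to $*$ in $\Gamma_\xi(H)$, then $(ep,gp)\in\nu$ as in Lemma~\ref{lem:local}(2), so $[p]$ is connected to $[gp]=*$ in $\Gamma_\xi(K)$. Together these cover all connections between terminals.
\end{proof}

\begin{definition}(Bounded gaps, condition (L$^+$))
The pair $(H,J)$ has \emph{bounded gaps} if there is an $n$ such that, for every $\xi$, any two connected terminals of $\Gamma_\xi(H)$ are joined by a concatenation of paths of length at most $n$ between terminals. We say that $S$ satisfies \emph{condition} (L$^+$) if all the subacts
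\[
\LL^+(a,b)=\{(u,v):ua=vb,\ u^+=v^+=(ua)^+\}
\]
of $S\times S$ are finitely generated.
\end{definition}

\begin{theorem}\label{thm:gaps}
If $Y(H,J)$ is finitely presented, then $(H,J)$ has bounded gaps. The converse holds whenever $S$ satisfies \textnormal{(L$^+$)}.
\end{theorem}
\begin{proof}
Suppose that a finite set $K$ generates $\nu$. Choose $n$ so that each pair in $K$ is joined by an $H$-sequence of length at most $n$. Each edge of $\Gamma_\xi(K)$ then joins terminals at distance at most $n$ in $\Gamma_\xi(H)$, and Lemma~\ref{lem:generate} gives bounded gaps.

Now assume (L$^+$). For a sequence $\sigma=((c_1,d_1),\ldots,(c_m,d_m))$ in $H\cup H^{-1}$, let $P(\sigma)$ be the subact of $S^m$ consisting of the tuples $(t_1,\ldots,t_m)$ with
\[
t_id_i=t_{i+1}c_{i+1},\qquad t_i^+=(t_id_i)^+=t_{i+1}^+\qquad(1\leq i<m).
\]
We show by induction that $P(\sigma)$ is finitely generated. For $m=1$ it is $S$. Let $\sigma'$ be obtained by appending $(c_{m+1},d_{m+1})$ to $\sigma$. We may assume that $d_m=dx$ and $c_{m+1}=cx$ for the same $x\in I$, as otherwise $P(\sigma')$ is empty. Given $(t_1,\ldots,t_{m+1})\in P(\sigma')$, write $(t_1,\ldots,t_m)=s(r_1,\ldots,r_m)$ using one of finitely many generators of $P(\sigma)$. Replacing $s$ by $sr_1^+$, we have $s^+=t_1^+$. Then $(s,t_{m+1})\in\LL^+(r_md,c)$, so this pair is a multiple of one of finitely many generators $(u,v)$ of that act. Our tuple is therefore a multiple of $(ur_1,\ldots,ur_m,v)$. The latter lies in $P(\sigma')$, because
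\[
v^+=u^+=(ur_md)^+\leq(ur_m)^+\leq u^+
\]
and $(ur_i)^+=(ur_id_i)^+=(ur_m)^+$ for $i<m$. This completes the induction.

Suppose that $(H,J)$ has bounded gaps, with bound $n$. We build a finite set $K$ as follows. For each $\sigma$ of length $m\leq n$ with $c_1\in F(J)$, and each chosen generator $(r_1,\ldots,r_m)$ of $P(\sigma)$, let $p=r_1c_1$ and $q=r_md_m$. Put $(p,q^+p)$ into $K$, and also put in $(p,q)$ if $q\in F(J)$. Since $p\lam q=q^+q\lam q^+p$, we have $K\subseteq\nu$.

By Lemma~\ref{lem:generate}, it suffices to connect in $\Gamma_\xi(K)$ the ends of any path of length $1\leq m\leq n$ between distinct terminals of $\Gamma_\xi(H)$. By subdividing and reversing, we may assume that only its last vertex can be $*$. Let its edges run from $[t_ic_i]$ to $[t_id_i]$, and let $\sigma$ be the sequence of pairs used. For a sufficiently small $e\in\xi$ we have $(et_1,\ldots,et_m)\in P(\sigma)$. Hence the path runs from $[sp]$ to $[sq]$, for some $s\in S$ and one of the pairs $p,q$ above. If $[sq]\neq*$, then $q\in F(J)$ and $(p,q)$ supplies the required edge. If $[sq]=*$, then $(sq^+p)^+\leq(sq)^+\notin\xi$, and $(p,q^+p)$ supplies it.
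\end{proof}

\begin{corollary}\label{cor:ample}
A left ample monoid satisfies \textnormal{(L$^+$)} if and only if it is left ideal Howson. It is left coherent if and only if it is left ideal Howson and every pair $(H,J)$ has bounded gaps.
\end{corollary}
\begin{proof}
Consider the morphism $\LL^+(a,b)\to Sa\cap Sb$ given by $(u,v)\mapsto ua$. It is onto, since an element $ua=vb$ is the image of $(ua^+,vb^+)$. Every $(u,v)\in\LL^+(a,b)$ satisfies $u=ua^+$ and $v=vb^+$, so in a left ample monoid the morphism is also injective. Now apply Theorem~\ref{thm:gaps}.
\end{proof}

\section{Coherency of inverse monoids}

\subsection{Embeddings}\label{sub:embed}
The first result uses the argument of faithfully flat descent, familiar from ring theory. No assumption other than coherency is made on the larger monoid.

\begin{proposition}\label{prop:embed}
If an inverse monoid $S$ is a subsemigroup of a left or right coherent monoid $N$, then $S$ is coherent.
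\end{proposition}
\begin{proof}
By duality we may take $N$ to be left coherent. Adjoining an identity does not affect coherency \cite[Proposition 4.3]{DGHRZ20}, so we may also assume that $S$ contains the identity of $N$.

Let $Y\cong F(J)/\nu$, with $J$ finite, be a subact of a finitely presented $S$-act $X$. The $N$-act $N\otimes_SX$ is finitely presented, and $N\otimes_SY$ embeds in it by Theorem~\ref{thm:flat}. So $N\otimes_SY$ is finitely presented. It is defined over $N$ by the generators $J$ and the relations $\nu$, and hence by a finite subset $K$ of $\nu$. Put $Y'=F(J)/\lambda_K$. The surjection $Y'\to Y$ induces an isomorphism $N\otimes_SY'\to N\otimes_SY$. Since $Y'$ is flat, the map $Y'=S\otimes_SY'\to N\otimes_SY'$ is injective. The composite $Y'\to Y\to N\otimes_SY$ is therefore injective, and $Y\cong Y'$ is finitely presented.
\end{proof}

\subsection{The characterisation}\label{sub:char}
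A \emph{representation} of an inverse monoid $S$ is a monoid morphism to the monoid of partial bijections of a set $\Delta$, written on the right. The domain of an idempotent $e$ is denoted by $\Delta(e)$. For $A\subseteq S$, the graph $\Gamma_A(\Delta)$ has vertex set $\Delta$, and an edge between $v$ and $v\cdot a$ whenever $a\in A$ is defined at $v$.

\begin{definition}(The gap conditions)
Let $A\subseteq S$ be finite and let $e,f,g$ be idempotents with $g\leq f$. Each condition below asserts the existence of a bound $n$ that works in every representation $\Delta$ of $S$ and every component $C$ of $\Gamma_A(\Delta)$.
\begin{enumerate}[label=\textnormal{(G\arabic*)}]
\item Any two points of $C\cap\Delta(e)$ are linked by a sequence of points of $C\cap\Delta(e)$ in which consecutive points are at distance at most $n$.
\item If $C$ meets both $\Delta(e)$ and $\Delta(f)$, then it contains a point of the first set and a point of the second at distance at most $n$.
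\item If $C$ meets both $\Delta(e)$ and $\Delta(f)\setminus\Delta(g)$, then it contains a point of the first set and a point of the second at distance at most $n$.
\end{enumerate}
We say that $S$ satisfies the \emph{gap conditions} if all three hold for every choice of $A,e,f,g$.
\end{definition}

\begin{proposition}\label{prop:geometric}
An inverse monoid is coherent if and only if it satisfies the gap conditions.
\end{proposition}
\begin{proof}
Each $\Omega_\xi$ is a representation, because idempotents act on it as partial identities. It is enough to test the gap conditions on these representations. Indeed, given a point $v$ in any representation $\Delta$, let $\xi=\{e:v\in\Delta(e)\}$. The map $\Omega_\xi\to\Delta$ given by $[s]\mapsto v\cdot s$ commutes with the action, and an element of $S$ is defined at $[s]$ exactly when it is defined at $v\cdot s$. This map takes the component of $[1]$ onto that of $v$, does not increase distances, and pulls each $\Delta(e)$ back to $\Omega_\xi(e)$. So the three bounds pass from the first component to the second.

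Suppose that $S$ is coherent. We apply Theorem~\ref{thm:gaps} to three presentations. First take
\[
H=\{(aa^{-1}x,ax):a\in A\}\cup\{(y,ex)\},\qquad J=\{y\}.
\]
The vertices $vx$ of $\Gamma_\xi(H)$ span a copy of $\Gamma_A(\Omega_\xi)$, and none is adjacent to $*$. The terminal $vy$ has a single neighbour, which is $vx$ if $v\in\Omega_\xi(e)$ and is $*$ otherwise. Thus bounded gaps gives (G1).

Next add $(z,fx)$ to $H$ and $z$ to $J$. A path within $C$ and its attached terminals, from some $vy$ to some $v'z$, contains consecutive terminals of different kinds. This gives (G2).

Finally, add $(fx,gx)$ to the original $H$, keeping $J=\{y\}$. The new edges join $*$ to the vertices $vx$ with $v\in Z=\Omega_\xi(f)\setminus\Omega_\xi(g)$. If $C$ meets $\Omega_\xi(e)$ and $Z$, take a path with gaps at most $n$ from a terminal attached to $C$ to $*$. It first reaches $*$ from a point of $C\cap Z$, at most $n$ steps after visiting a terminal attached to $C$. This gives (G3).

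Conversely, assume the gap conditions. Let $\rho$ be the left congruence generated by a finite symmetric set $R$. A subact of $S/\rho$ with two generators is generated by $e\rho$ and $f\rho$ for some idempotents $e,f$. It is therefore $Y(H,J)$ for
\[
H=\{(cx,dx):(c,d)\in R\}\cup\{(y,ex),(z,fx)\},\qquad J=\{y,z\}.
\]
The vertices $vx$ now span $\Gamma_A(\Omega_\xi)$, where $A=\{c^{-1}d:(c,d)\in R\}$. Such a vertex is adjacent to $*$ exactly when $v$ lies in one of the finitely many sets
\[
Z_{c,d}=\Omega_\xi(c^{-1}c)\setminus\Omega_\xi(c^{-1}dd^{-1}c).
\]
Let $n$ be a common bound for (G1) applied to $e$ and to $f$, for (G2) applied to $e,f$, and for (G3) applied to each of $e,f$ with each $Z_{c,d}$. Any two terminals attached to a component $C$ of $\Gamma_A(\Omega_\xi)$ are joined by a path with gaps at most $n+2$. If $C$ has an attached terminal and is adjacent to $*$, then one of its terminals is within distance $n+2$ of $*$. Every other terminal is equal or adjacent to $*$. Hence $(H,J)$ has bounded gaps. Since $S$ satisfies (L$^+$) by Corollary~\ref{cor:ample}, it is coherent by Theorem~\ref{thm:gaps} and Corollary~\ref{cor:two}.
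\end{proof}

Each gap condition has an algebraic meaning.

\begin{lemma}\label{lem:algebraic}
Let $T$ be an inverse monoid generated by a finite set $A=A^{-1}$, and let $e,f,g$ be idempotents with $g\leq f$. For these data:
\begin{enumerate}
\item \textnormal{(G1)} holds if and only if $eTe$ is generated by its idempotents together with a finite set;
\item \textnormal{(G2)} holds if and only if $TeT\cap TfT$ is finitely generated as an ideal;
\item \textnormal{(G3)} holds if and only if the congruence $\theta$ on $T$ generated by $(f,g)$ restricts to a finitely generated congruence $\theta_e$ on $eTe$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W_n$ be the finite set of products of at most $n$ elements of $A$. The points within distance $n$ of $v$ are the points $v\cdot w$ with $w\in W_n$. We use the Wagner--Preston representation of $T$ on itself, where $s\cdot a=sa$ is defined when $saa^{-1}=s$. It is faithful, and its components are the $\mathcal R$-classes.

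(1) Suppose that the finite set lies in $W_n$. If $v,v'\in\Delta(e)$ are connected, then $v'=v\cdot s$ for some $s\in eTe$. Factorising $s$ into the given generators of $eTe$ yields the sequence required by (G1).

Conversely, for $s\in eTe$, apply (G1) to the points $ss^{-1}$ and $s$ of the Wagner--Preston representation. This gives $s=ss^{-1}(ew_1e)\cdots(ew_ke)$ with all $w_i\in W_n$.

(2) Suppose that the ideal has finitely many generators, all lying in $W_neW_n\cap W_nfW_n$. If $v\in\Delta(e)$ and $v\cdot t\in\Delta(f)$, then the element $etf$ of the ideal is defined at $v$. So some generator is defined at a point in the component of $v$. That point is within distance $n$ of both $\Delta(e)$ and $\Delta(f)$.

Conversely, let $s\in TeT\cap TfT$. In the Wagner--Preston representation $s$ is defined at $ss^{-1}$, so its $\mathcal R$-class meets $\Delta(e)$ and $\Delta(f)$. By (G2), some $ewf$ with $w\in W_n$ is defined at a point $v$ of this class. Then $s\in v(ewf)T$. Hence $eW_nf$ generates the ideal.

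(3) Write $Z=\Delta(f)\setminus\Delta(g)$. Say that two elements \emph{differ at $v$} if just one is defined at $v$, or if they take different values there. If $pfq$ and $pgq$ differ at $v$, then $v\cdot p\in Z$. Any pair in $\theta$ is joined by finitely many transitions of this kind.

Suppose that $\theta_e$ is finitely generated. By the last observation, there is an $n$ such that a point at which a generating pair differs is within distance $n$ of $Z$. Such a point also lies in $\Delta(e)$. If $C$ contains no point of $\Delta(e)$ within distance $n$ of $Z$, it follows that no generating pair, and hence no pair in $\theta_e$, differs anywhere on $C$. But if $v\in C\cap\Delta(e)$ and $v\cdot t\in Z$, then the pair $(etft^{-1},etgt^{-1})\in\theta_e$ differs at $v$. So $C$ cannot meet both sets, and (G3) holds.

Conversely, assume (G3) with bound $n$. Let $\kappa\subseteq\theta_e$ be the congruence on $eTe$ generated by the pairs
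\begin{equation}\label{eq:kappa}
(ewfw^{-1},ewgw^{-1}),\qquad w\in W_n.
\end{equation}
Suppose that $s,t\in eTe$ are not $\kappa$-related. Choose a faithful representation $\Delta$ of $eTe/\kappa$ and a point $v$ at which they differ. The idempotents $h$ of $T$ with $v\in\Delta(he)$ form a filter $\xi$ containing $e$. For $r,r'\in eTe$, we have $[r]\neq*$ exactly when $v\cdot r$ is defined, and $[r]=[r']\neq*$ implies $v\cdot r=v\cdot r'$. In particular $[s]\neq[t]$.

Every point of $\Omega_\xi(e)$ has the form $[r]$ with $r\in eTe$. An element $k\in eTe$ is defined at this point exactly when $v\cdot rk$ is defined. Consequently none of the pairs \eqref{eq:kappa} differs at a point of $\Omega_\xi(e)$, and so no such point is within distance $n$ of $\Omega_\xi(f)\setminus\Omega_\xi(g)$. Now $\Omega_\xi$ is connected and $[1]\in\Omega_\xi(e)$, so (G3) gives $\Omega_\xi(f)=\Omega_\xi(g)$. Thus $\theta$-related elements act equally on $\Omega_\xi$. As $[1]\cdot s\neq[1]\cdot t$, we have $(s,t)\notin\theta$. Hence $\theta_e=\kappa$.
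\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
For an inverse monoid $S$, the following are equivalent:
\begin{enumerate}
\item $S$ is coherent;
\item $S$ is a subsemigroup of a left or right coherent monoid;
\item $S$ satisfies the gap conditions;
\item for every finitely generated inverse submonoid $T$ of $S$ and all idempotents $e,f,g\in T$ with $g\leq f$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $eTe$ is generated by its idempotents together with a finite set;
\item $TeT\cap TfT$ is a finitely generated ideal of $T$;
\item the congruence on $T$ generated by $(f,g)$ restricts to a finitely generated congruence on $eTe$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
The first three statements are equivalent by Propositions~\ref{prop:embed} and~\ref{prop:geometric}. If they hold, then every inverse submonoid of $S$ is coherent and so satisfies the gap conditions. Lemma~\ref{lem:algebraic} then gives (4).

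Assume (4). Given $A,e,f,g$, let $T$ be generated by $A'=A\cup A^{-1}\cup\{e,f,g\}$. Every representation of $S$ restricts to one of $T$, and $A$ and $A'$ define the same graph. So (3) follows from Lemma~\ref{lem:algebraic}.
\end{proof}

\begin{corollary}\label{cor:closure}
An inverse monoid is coherent if and only if all its finitely generated inverse submonoids are coherent. The class of coherent inverse monoids is closed under inverse submonoids, directed unions and morphic images.
\end{corollary}
\begin{proof}
Everything except the last assertion follows from Theorem~\ref{thm:main}(4). For the last, finite subsets and idempotents of a quotient of $S$ lift to $S$, and we can arrange $g\leq f$ by replacing $g$ with $fg$. Every representation of the quotient is a representation of $S$, so the gap conditions pass to the quotient.
\end{proof}

\begin{example}
Let $T$ be the inverse monoid of partial bijections of $\mathbb Z$ generated by the shift $a$ and the identity map $e$ on the set of squares. Condition (G1) fails for $\{a\}$ and $e$. Hence no monoid containing $T$ is left or right coherent, which recovers the result of \cite{BGR23} on symmetric inverse monoids. Since $T$ has two generators, Corollary~\ref{cor:closure} also recovers the result of \cite{GH} on free inverse monoids.
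\end{example}

The following consequence is useful for proving coherency.

\begin{corollary}\label{cor:net}
Suppose that for each finite subset $A$ and idempotent $e$ of an inverse monoid $S$ there is an $n$ with the following property: for every product $t$ of elements of $A\cup A^{-1}$, there is such a product $w$ of length at most $n$ with $tet^{-1}\leq wew^{-1}$. Then $S$ is coherent.
\end{corollary}
\begin{proof}
If $v\cdot t\in\Delta(e)$, then $v\in\Delta(tet^{-1})\subseteq\Delta(wew^{-1})$. So every point of a component meeting $\Delta(e)$ is within distance $n$ of $\Delta(e)$. This gives (G2) and (G3) with bound $n$, and (G1) with bound $2n+1$.
\end{proof}

\subsection{Varieties}\label{sub:var}
We regard inverse monoids as algebras with multiplication, inversion and identity.

\begin{theorem}\label{thm:variety}
For a variety $\mathbf V$ of inverse monoids, the following are equivalent:
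\begin{enumerate}
\item the free objects of finite rank in $\mathbf V$ are coherent;
\item every member of $\mathbf V$ is coherent;
\item every finitely generated member of $\mathbf V$ has finitely many idempotents.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two statements are equivalent by Corollary~\ref{cor:closure}. If (3) holds, then in Corollary~\ref{cor:net} there are only finitely many elements $tet^{-1}$ for given $A$ and $e$, so (2) follows.

Assume (2), and let $T\in\mathbf V$ be finitely generated. For each finite $A\subseteq T$, the bounds in (G2) and (G3) can be chosen independently of the idempotents. Otherwise, for each $k\in\mathbb N$, choose $e_k,f_k,g_k$ and a representation of $T$ in which the bound $k$ fails. Let $T^{\mathbb N}\in\mathbf V$ act on this representation through its $k$th projection. The constant sequences from $A$ and the idempotents $(e_k),(f_k),(g_k)$ then violate a gap condition for $T^{\mathbb N}$.

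We apply this to the Munn representation $\Delta$ of $T$ on its idempotents, in which $h\cdot a=a^{-1}ha$ is defined when $h\leq aa^{-1}$. Here $\Delta(e)=\{h:h\leq e\}$.

First suppose that $e_0\cdot a<e_0$ for some $e_0\in\Delta$ and $a\in T$. Replacing $a$ by $e_0a$, we may assume that $aa^{-1}=e_0$. Since $a$ acts as an order embedding, the points $e_k=e_0\cdot a^k$ strictly decrease. As $e_0$ is not in the image of $a$, its component in $\Gamma_{\{a\}}(\Delta)$ is the ray $e_0,e_1,\ldots$. In this ray, the distance between $\Delta(e_k)$ and $\Delta(e_0)\setminus\Delta(e_1)$ is $k$. This contradicts the uniform bound in (G3).

Now let $A$ be a finite generating set of $T$. By the previous paragraph, the component of $e$ in $\Gamma_A(\Delta)$ meets $\Delta(e)$ only in $e$. The uniform bound in (G2) therefore bounds the diameters of all components. Degrees are at most $2|A|$, so the components have bounded size, and they fall into finitely many isomorphism types of representation. Thus $T$ induces only finitely many partial bijections of $\Delta$. Distinct idempotents have distinct domains, so (3) holds.
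\end{proof}

\subsection{Infinite words}\label{sub:words}
Let $\mathbf w$ be a right infinite word over a finite alphabet, and let $L$ be its set of finite factors. The word is \emph{recurrent} if every factor occurs infinitely often. It is \emph{uniformly recurrent} if every factor occurs in all sufficiently long factors.

A word $u$ has \emph{positions} $0,1,\ldots,|u|$. Let $\Delta$ be the disjoint union of the sets of positions of all $u\in L$. A letter acts on $\Delta$ by taking position $i-1$ of $u$ to position $i$ whenever it is the $i$th letter of $u$. We call the inverse monoid generated by these partial bijections the \emph{tiling monoid} $T(\mathbf w)$. It is a variant of the one-dimensional tiling semigroups of \cite{KL00}. Each non-zero element is described by a triple $(i,v,j)$, where $v\in L$ and $i,j$ are positions of $v$: it takes $k+i$ to $k+j$ whenever $v$ occurs in $u$ starting at position $k$.

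\begin{theorem}\label{thm:words}
For a recurrent word $\mathbf w$, the monoid $T(\mathbf w)$ is coherent if and only if $\mathbf w$ is uniformly recurrent.
\end{theorem}
\begin{proof}
If $\mathbf w$ is not uniformly recurrent, some factor $v$ has consecutive occurrences arbitrarily far apart. Then (G1) fails in $\Delta$ for the set of letters and the idempotent $(0,v,0)$.

Suppose that $\mathbf w$ is uniformly recurrent, and fix a finite set $A$ and an idempotent $e$. Write $G(u)$ for the part of $\Gamma_A(\Delta)$ on the positions of $u$. Call a position \emph{marked} if it lies in $\Delta(e)$, and a component marked if it contains a marked position. We claim that every position in a marked component is within bounded distance of a marked position.

Choose $r\geq1$ at least as large as the lengths of the words in the triples describing $A$. Edges then join positions differing by at most $r$. For $|u|>3r$, call a component of $G(u)$ \emph{crossing} if it contains a position at most $r$ and a position at least $|u|-r$.

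Suppose that $v$ occurs in $u$ between positions $\alpha$ and $\beta$, where $|v|>3r$. We may regard $G(v)$ as a subgraph of $G(u)$, and its marked positions remain marked. It contains every edge of $G(u)$ having an end strictly between $\alpha+r$ and $\beta-r$. A path from a position at most $\alpha+r$ to a position at least $\beta-r$ therefore meets a crossing component of $G(v)$: a minimal subpath of this kind has an interior vertex, and all its edges lie in $G(v)$. In particular, each crossing component of $G(u)$ contains one of $G(v)$.

Among the factors of length greater than $3r$, choose $v$ with the fewest crossing components and, subject to this, the most marked crossing components. For any occurrence of $v$ in a factor $u$, minimality shows that inclusion is a bijection between the crossing components of $G(v)$ and those of $G(u)$. By maximality, a crossing component of $G(v)$ is marked whenever the component of $G(u)$ containing it is marked.

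Choose $N$ so that every factor of length $N$ contains $v$. Consider a path in $G(u)$ from a position $i$ to a marked position. If it ever reaches a position differing from $i$ by at least $N$, stop it the first time this happens. The stopped path passes over an occurrence of $v$. It thus meets a crossing component of that copy of $G(v)$, and this component is marked. In either case, $i$ is joined to a marked position using only positions differing from $i$ by at most $N+r$. This proves the claim with bound $n=2(N+r)$.

Now let $t$ be a product of elements of $A\cup A^{-1}$ with $tet^{-1}=(i,u,i)$ non-zero. Position $i$ of $u$ lies in a marked component. So $wew^{-1}$ is defined there for some product $w$ of length at most $n$. It is then defined at the corresponding position in every occurrence of $u$, giving $tet^{-1}\leq wew^{-1}$. Corollary~\ref{cor:net} completes the proof.
\end{proof}

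\section{Left coherency of subset expansions}
The subset expansion $\Sub(M)$ of a monoid $M$ consists of the pairs $(U,u)$ with $U\subseteq M$ and $u\in M$, under the product $(U,u)(V,v)=(U\cup uV,uv)$. It is left restriction, with $(U,u)^+=(U,1)$ \cite[Section 3]{GJ}.

Its filters correspond to the non-empty families $\mathcal I$ of subsets of $M$ that are closed under subsets and finite unions. The germ of $(U,u)$, for $U\in\mathcal I$, determines and is determined by $u$. We may therefore identify $\Omega_\xi$ with $M$, and the action becomes
\begin{equation}\label{eq:action}
u\cdot(B,b)=\begin{cases}ub&\text{if }uB\in\mathcal I,\\ *&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}(Bounded components)
For $A\subseteq M$, let $\operatorname{Cay}(M,A)$ be the graph on $M$ with an edge between $u$ and $ua$ for all $u\in M$ and $a\in A$. We say that $M$ has \emph{bounded components} if, for each finite $A$, there is a finite bound on the sizes of the components of $\operatorname{Cay}(M,A)$.
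\end{definition}

\begin{theorem}\label{thm:subset}
The monoid $\Sub(M)$ is left coherent if and only if $M$ satisfies condition \textnormal{(L)} and has bounded components.
\end{theorem}
\begin{proof}
Suppose first that $M$ has both properties. The act $\LL^+((B,b),(D,d))$ consists of the pairs $((W,u),(W,v))$ with $ub=vd$ and $uB\cup vD\subseteq W$. It is generated by the pairs
\[
\bigl((pB\cup qD,p),(pB\cup qD,q)\bigr),
\]
where $(p,q)$ runs through generators of $\LL(b,d)$. Thus $\Sub(M)$ satisfies (L$^+$).

Given a finite set $H$ of relations on a finite set $I$, let $A$ consist of the second co-ordinates of the coefficients in $H$. Let $N$ bound the sizes of the components of $\operatorname{Cay}(M,A)$. By \eqref{eq:action}, deleting $*$ from $\Gamma_\xi(H)$ leaves components of size at most $N|I|$. Connected vertices of $\Gamma_\xi(H)$ are therefore at distance at most $2N|I|$, and Theorem~\ref{thm:gaps} shows that $\Sub(M)$ is left coherent.

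Conversely, suppose that $\Sub(M)$ is left coherent. We proceed in three steps.

\smallskip
\emph{Step 1: $M$ satisfies} (L). Since $\Sub(M)$ is weakly left coherent, \cite[Corollary 4.16]{GJ} gives two facts. First, each act $\LL(a,a)$ is finitely generated. Second, $M$ is left co-ordinated, which for the sets $\{1\},\{1\}$ means the following. There is a finite subset $C(a,b)$ of $\LL(a,b)$ such that every $(u,v)\in\LL(a,b)$ admits $t\in M$ and $(p,q)\in C(a,b)$ with
\[
tpa=ua,\qquad tqb=vb,\qquad\{tp,tq\}\subseteq\{u,v\}.
\]
These force $(u,v)=t(p,q)$ if $u=v$, and also if both $ua\neq va$ and $ub\neq vb$.

Any other $(u,v)\in\LL(a,b)$ lies in $\LL(a,a)\cup\LL(b,b)$. Write it as $t(p,q)$, using one of finitely many generators of this union. Then $(t,t)\in\LL(pa,qb)$, so $(t,t)=s(p',q')$ for some $s\in M$ and $(p',q')\in C(pa,qb)$. Hence $(u,v)=s(p'p,q'q)$, where $(p'p,q'q)\in\LL(a,b)$. Only finitely many such pairs arise, so (L) holds.

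\smallskip
\emph{Step 2: for each $a\in M$, the fibres of $u\mapsto ua$ have bounded finite size.} Suppose not. Linearly order a large finite subset of a fibre, and colour each pair $u<v$ by one of the finitely many generators of $\LL(a,a)$ of which $(u,v)$ is a multiple. By Ramsey's theorem, there is a single generator $(p,q)$ such that for every $m$ there are distinct $u_1,\ldots,u_m$ with $(u_i,u_j)\in M(p,q)$ whenever $i<j$. It follows that for each orientation $D$ of a finite path, there is a finite $U\subseteq M$ such that the arcs $tp\to tq$, for $t\in U$, form a copy of $D$.

Let $(r_1,s_1),\ldots,(r_k,s_k)$ generate $\LL(q,p)$. Take $J=\{y_1,\ldots,y_k\}$, and let $H$ consist of the relations
\[
(\{1\},p)x=(\{1\},q)x,\qquad y_j=(\{r_j,s_j\},r_jq)x\quad(1\leq j\leq k).
\]
Consider $\Gamma_\xi(H)$ for $\mathcal I=\mathcal P(U)$. The edges between vertices $ux$ are those of $D$, and none of these vertices is adjacent to $*$. The terminal $ty_j$ has one neighbour, which is $(tr_jq)x$ if $tr_j,ts_j\in U$ and is $*$ otherwise. By the choice of the pairs $(r_j,s_j)$, a vertex of $D$ has an attached terminal exactly when it is both the head of an arc and the tail of an arc.

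Let $D$ have successive vertices $w_0,\ldots,w_m$, where $m\geq3$. Orient it so that the direction reverses at every interior vertex except $w_1$ and $w_{m-1}$. Terminals are then attached at these two vertices and nowhere else on $D$. Since $m$ is arbitrary, $(H,J)$ does not have bounded gaps, contrary to Theorem~\ref{thm:gaps}.

\smallskip
\emph{Step 3: $M$ has bounded components.} For finite $A\subseteq M$, take $J=\{y\}$ and the relations
\[
x=(\emptyset,a)x\quad(a\in A),\qquad y=(\{1\},1)x.
\]
The vertices $ux$ span $\operatorname{Cay}(M,A)$. If $u,v$ are connected in this graph and $\mathcal I=\mathcal P(\{u,v\})$, then $uy$ and $vy$ are the only terminals in their component. Bounded gaps therefore bounds the distance from $u$ to $v$, independently of $u$ and $v$. By Step 2 the degrees in $\operatorname{Cay}(M,A)$ are also bounded, so its components have bounded size.
\end{proof}

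Considering the component of $1$, we see that $M$ must be locally finite if $\Sub(M)$ is left coherent. The conditions of the theorem hold for locally finite groups. They also hold for restricted direct products of finite monoids, since any finite subset then lies in a finite direct factor.

When $M$ is a group, $\Sub(M)$ is inverse. So by Proposition~\ref{prop:embed}, it cannot embed in a left or right coherent monoid unless it is coherent. For other monoids the answer to the embedding question of \cite{GJ25} is different.

\begin{example}
Let $G$ be an infinite elementary abelian $2$-group, let $C=\{1,c,c^2,c^3\}$ with $c^4=c^3$, and put $N=G\times C$. The act $\LL((g,\alpha),(h,\beta))$ is generated by the pairs $((g^{-1},\gamma),(h^{-1},\delta))$ with $\gamma\alpha=\delta\beta$. A finite subset of $N$ lies in $G_0\times C$ for some finite subgroup $G_0$, and the components of its Cayley graph lie in the sets $gG_0\times C$. So $\Sub(N)$ is left coherent by Theorem~\ref{thm:subset}.

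Now take the commutative submonoid $M=\{(1,1)\}\cup(G\times\{c,c^2,c^3\})$. For $g\neq1$ we have
\[
M(1,c)\cap M(g,c)=G\times\{c^2,c^3\}.
\]
Every generating set of this ideal contains $G\times\{c^2\}$, so $M$ is neither left nor right ideal Howson. These properties pass from $\Sub(M)$ to its retract $M$ \cite[Subsection 4.2]{GJ}. Thus the submonoid $\Sub(M)$ of $\Sub(N)$ is not even weakly coherent on either side.
\end{example}

The method of Section~3 uses the identity $ae=(ae)^+a$, whose dual is not generally available in $\Sub(M)$. The right-handed problem therefore needs further ideas.

\begin{question}
Is there a criterion for right coherency of $\Sub(M)$ comparable to Theorem~\ref{thm:subset}? In particular, does right coherency of $\Sub(M)$ force $M$ to be locally finite?
\end{question}

Theorem~\ref{thm:main} answers our last question for inverse monoids. The preceding example shows that the answer must take another form for left restriction monoids.

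\begin{question}
Which monoids embed in left coherent monoids?
\end{question}

\begin{thebibliography}{99}

\bibitem{BGR23} M. Brookes, V. Gould and N. Ru\v{s}kuc, Coherency properties for monoids of transformations and partitions, \emph{Mathematika} \textbf{71} (2025) e70005.

\bibitem{BM83} S. Bulman-Fleming and K. McDowell, Absolutely flat semigroups, \emph{Pacific J. Math.} \textbf{107} (1983) 319--333.

\bibitem{DGHRZ20} Y. Dandan, V. Gould, M. Hartmann, N. Ru\v{s}kuc and R.-E. Zenab, Coherency and constructions for monoids, \emph{Quart. J. Math.} \textbf{71} (2020) 1461--1488.

\bibitem{Go87} V. Gould, Model companions of $S$-systems, \emph{Quart. J. Math.} \textbf{38} (1987) 189--211.

\bibitem{G} V. Gould, Coherent monoids, \emph{J. Australian Math. Soc. Ser. A} \textbf{53} (1992) 166--182.

\bibitem{GH} V. Gould and M. Hartmann, Coherency, free inverse monoids and related free algebras, \emph{Math. Proc. Cambridge Phil. Soc.} \textbf{163} (2017) 23--45.

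\bibitem{GHR} V. Gould, M. Hartmann and N. Ru\v{s}kuc, Free monoids are coherent, \emph{Proc. Edinburgh Math. Soc.} \textbf{60} (2017) 127--131.

\bibitem{GJ25} V. Gould and M. Johnson, Forbidden configurations for coherency, \texttt{arXiv:2506.11321}.

\bibitem{GJ} V. Gould and M. Johnson, Subset expansions of monoids, \texttt{arXiv:2511.13435}.

\bibitem{H} J.M. Howie, \emph{Fundamentals of Semigroup Theory}, Oxford University Press (1995).

\bibitem{KL00} J. Kellendonk and M.V. Lawson, Tiling semigroups, \emph{J. Algebra} \textbf{224} (2000) 140--150.

\bibitem{Pa99} A.L.T. Paterson, \emph{Groupoids, Inverse Semigroups, and their Operator Algebras}, Birkh\"auser, Boston (1999).

\bibitem{St90} J.B. Stephen, Presentations of inverse monoids, \emph{J. Pure Appl. Algebra} \textbf{63} (1990) 81--112.

\bibitem{Wh76} W.H. Wheeler, Model-companions and definability in existentially complete structures, \emph{Israel J. Math.} \textbf{25} (1976) 305--330.

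\end{thebibliography}
\end{document}
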